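\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[dvipsnames]{xcolor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Pop}{\mathsf{Pop}}
\DeclareMathOperator{\Tam}{Tam}
\newcommand{\N}{\mathrm{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dfn}[1]{\textcolor{blue}{\emph{#1}}}

\begin{document}
\title{Forward Orbits of Every Size in $\nu$-Tamari Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Defant found the maximum size of a forward orbit of the pop-stack operator $\Pop$ on a $\nu$-Tamari lattice, and he counted the orbits of that size in the $m$-Tamari lattices. For arbitrary $\nu$, we give formulas for all iterates of $\Pop$ and for the size of each orbit. We use them to describe the longest orbits and to count the orbits of every size by an explicit recurrence. For a class of lattices that contains all rational Tamari lattices, the number of longest orbits is given by determinants. For the $n^\text{th}$ $m$-Tamari lattice, we solve the recurrence, obtain a formula for the number of orbits of size $m+n-1-d$ whenever $n\geq 2d+2$, and give a direct bijection between the longest orbits and primitive $m$-ballot paths. Finally, let $\nu$ be periodic, and let its height $n$ tend to infinity in a residue class modulo the period. We prove that the difference between the maximum orbit size and the orbit size of a random element has a limiting distribution, while the mean orbit size is $n-c\sqrt n+O(1)$ with $c>0$.
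\end{abstract}

\maketitle

\section{Introduction}

\subsection{Forward Orbits of $\Pop$}
The \dfn{pop-stack operator} of a finite lattice is the map
\[\Pop(x)=\bigwedge(\{y:y\lessdot x\}\cup\{x\}).\]
Repeated application of $\Pop$ brings every element to the bottom element $\widehat 0$. The time this takes is one less than the size of the \dfn{forward orbit} $O(x)=\{x,\Pop(x),\Pop^2(x),\ldots\}$. We call $x$ \dfn{$t$-sortable} if $\Pop^t(x)=\widehat 0$, that is, if $|O(x)|\leq t+1$. On the weak order of the symmetric group $S_n$, the operator is the pop-stack-sorting map, and Ungar \cite{Ungar} showed that its largest orbits have size $n$.

Let
\[\nu=\E^{\gamma_0}\N\E^{\gamma_1}\cdots\N\E^{\gamma_n}\]
be a lattice path with north steps $\N$ and east steps $\E$. The \dfn{$\nu$-Tamari lattice} $\Tam(\nu)$ of Pr\'eville-Ratelle and Viennot \cite{PV} consists of the paths that lie weakly above $\nu$ and share its endpoints. Its bottom element is $\nu$. The choice $\nu=(\N\E^m)^n$ gives the \dfn{$m$-Tamari lattice} $\Tam_n(m)$ of \cite{BP}. The lowest path weakly above the segment from $(0,0)$ to $(b,a)$ gives a \dfn{rational Tamari lattice}.

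Defant \cite[Theorem~4.10]{Defant} proved that if $\Tam(\nu)$ has more than one element, then its largest forward orbits have size
\[\Theta(\nu)=\max\{\gamma_k+n-k:0\leq k<n,\ \gamma_k\geq1\}.\]
For $\Tam_n(m)$ with $n\geq 2$, this number is $m+n-1$. In that case he also showed \cite[Theorem~4.14]{Defant} that exactly
\begin{equation}\label{EqDefant}
\frac1{n-1}\binom{(m+1)(n-2)+m-1}{n-2}
\end{equation}
elements attain the maximum. We extend this enumeration from $m$-Tamari lattices to all $\nu$, and from the maximum size to all sizes.

\subsection{Related Work}
The article \cite{Defant} also counts the $1$-sortable elements for every $\nu$ and the $2$-sortable elements for several families of paths. Hong \cite{Hong} found the generating function of the $t$-sortable elements of the classical Tamari lattices $\Tam_n(1)$ for every $t$. That work is the closest to ours. It rests on the observation that, after the first application of $\Pop$, each unsorted entry of a bracket vector decreases by exactly $1$ at each step. This fails for $m\geq 2$, and Theorem~\ref{ThmIterates} below takes its place. Maximum orbit sizes have been determined for Cambrian lattices by Barnard, Defant, and Hanson \cite{BDH} and for ornamentation lattices by Ajran and Defant \cite{AD}. The image of $\Pop$ is studied in \cite{AD,BDH,ChoiSun,Hong}.

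We use the bracket vectors of Ceballos, Padrol, and Sarmiento \cite{CPS}, Defant's description of a single application of $\Pop$, and the trees with prescribed signature of Ceballos and Gonz\'alez D'Le\'on \cite{CG}. Our limit theorem comes from the appearance of a giant component in a subcritical composition of generating functions, a mechanism studied by Gourdon \cite{Gourdon} and Stufler \cite{Stufler}.

\subsection{Outline}
In Section~\ref{SecIterates}, we express $\Pop^t(\mu)$ and $|O(\mu)|$ directly in terms of $\mu$, for every $\mu$ in every $\nu$-Tamari lattice (Theorems~\ref{ThmIterates} and~\ref{ThmSize}).

Section~\ref{SecLongest} describes the elements with longest orbits for arbitrary $\nu$ (Theorem~\ref{ThmLongest}). Theorem~\ref{ThmDet} counts them by determinants of binomial coefficients, under a hypothesis that holds for all rational Tamari lattices and for all monotone sequences $\gamma_0,\ldots,\gamma_{n-1}$. Defant observed that \eqref{EqDefant} also counts primitive $m$-ballot paths and asked for a direct explanation \cite[Section~5]{Defant}. We give one in Proposition~\ref{PropBijection}.

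In Section~\ref{SecEvery}, we count the orbits of every size in every $\nu$-Tamari lattice by a recurrence that can be evaluated in polynomially many steps (Theorem~\ref{ThmRec}). We solve it for the $m$-Tamari lattices in Theorem~\ref{ThmGF}. Theorem~\ref{ThmNear} then gives the number of elements of $\Tam_n(m)$ with orbit size $m+n-1-d$ for all $n\geq 2d+2$. The case $d=0$ is \eqref{EqDefant}, and the case $d=1$ is
\begin{equation}\label{EqSecond}
\frac{2m+2}{n-2}\binom{(m+1)(n-2)-2}{n-3}+\frac{m-1}{n-2}\binom{(m+1)(n-2)+m-2}{n-3}.
\end{equation}

Section~\ref{SecTypical} treats uniformly random elements when $\nu$ is periodic. Theorem~\ref{ThmLimit} shows that the upper bound $\Theta(\nu)$ is nearly attained by a typical element: along each residue class of heights, the shortfall converges in distribution without rescaling. Its mean, however, grows like the square root of the height. Section~\ref{SecFuture} states two problems that we leave open.

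\section{The Iterates of $\Pop$}\label{SecIterates}

\subsection{Arrays}
All intervals in this article are intervals of integers.

\begin{definition}
An \dfn{array} on $[0,n]$ is a family $x=(x_{k,j})$ of integers, indexed by $k\in[0,n]$ and $j\geq1$, such that:
\begin{enumerate}
\item[(A1)] $n\geq x_{k,1}\geq x_{k,2}\geq\cdots$, and $x_{k,j}=k$ for all large $j$;
\item[(A2)] if $k<i\leq x_{k,j}$, then $x_{i,1}\leq x_{k,j}$.
\end{enumerate}
The sequence $(x_{k,j})_{j\geq1}$ is \dfn{row $k$}. Arrays on other intervals are defined in the same way. A number $h\in[k,n]$ is a \dfn{$k$-cut} of $x$ if $x_{i,1}\leq h$ for all $k<i\leq h$.
\end{definition}

Condition (A2) says that all entries of row $k$ are $k$-cuts. We need two known facts.

First, $\Tam(\nu)$ is isomorphic to the set of arrays on $[0,n]$ with $x_{k,j}=k$ for all $j>\gamma_k$, ordered entrywise \cite{CPS}; see also \cite[Theorem~4.3]{Defant}. The $\nu$-bracket vector of a path is the concatenation of the lists $(x_{k,1},\ldots,x_{k,\gamma_k+1})$. We identify paths with their arrays, so that $\nu$ is the array with $x_{k,j}=k$ for all $k$ and $j$.

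Second, $\Pop$ leaves $x_{k,j}$ unchanged if $x_{k,j}=x_{k,j+1}$, and otherwise replaces it with the largest $k$-cut of $x$ in $[x_{k,j+1},x_{k,j}-1]$ \cite[Proposition~4.4 and Lemma~4.8]{Defant}.

Fix an array $x$. For $k<h\leq n$ and $u\geq0$, put
\[a_{k,h}=|\{j:x_{k,j}\geq h\}|,\qquad \ell_k(h)=\max_{k<i<h}a_{i,h},\qquad \pi_{k,u}(h)=\min\{i>k:x_{i,u+1}\geq h\}-1,\]
where $\ell_k(k+1)=0$. Since $x_{h,u+1}\geq h$, we have $k\leq\pi_{k,u}(h)<h$. We also put $\pi_{k,u}(k)=k$. The number $\pi_{k,u}(h)$ is weakly increasing in both $h$ and $u$.

\begin{lemma}\label{LemPi}
For $k<h$, the number $\pi_{k,u}(h)+1$ is the largest $i\in[k+1,h]$ such that $\ell_k(i)\leq u$.
\end{lemma}

\begin{proof}
Let $i=\pi_{k,u}(h)+1$. If $i<h'\leq h$, then $\ell_k(h')\geq a_{i,h'}>u$. Suppose that $\ell_k(i)>u$. Then $x_{i',u+1}\geq i$ for some $k<i'<i$. Condition (A2) gives $x_{i',u+1}\geq x_{i,1}\geq h$, which contradicts the minimality of $i$.
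\end{proof}

We have $\ell_k(i)=0$ exactly when $i-1$ is a $k$-cut. Hence, for $h>k$, the largest $k$-cut less than $h$ is $\pi_{k,0}(h)$, and the rule for $\Pop$ becomes
\begin{equation}\label{EqPop}
\Pop(x)_{k,j}=\max\{\pi_{k,0}(x_{k,j}),\,x_{k,j+1}\}.
\end{equation}

\subsection{Iterates and Orbit Sizes}
The cuts of an array change each time we apply $\Pop$. In the next theorem, however, all of the maps $\pi_{k,u}$ are those of the initial array.

\begin{theorem}\label{ThmIterates}
Let $x\in\Tam(\nu)$ and $x^{(t)}=\Pop^t(x)$. For all $t\geq 0$, we have
\[x^{(t)}_{k,j}=\max_{0\leq u\leq t}\ \pi_{k,t-1}\circ\cdots\circ\pi_{k,u}(x_{k,j+u}),\]
where the term with $u=t$ is $x_{k,j+t}$.
\end{theorem}

\begin{proof}
Since the maps $\pi_{k,u}$ are weakly increasing, it suffices to prove that
\begin{equation}\label{EqStep}
x^{(t+1)}_{k,j}=\max\{\pi_{k,t}(x^{(t)}_{k,j}),\,x_{k,j+t+1}\}
\end{equation}
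for all $k$ and $j$. We use induction on $t$. The case $t=0$ is \eqref{EqPop}.

Let $t\geq1$ and $h=x^{(t)}_{k,j}$. By the rule for $\Pop$, the number $h$ is a $k$-cut of $x^{(t-1)}$. For $k<i<h$, we therefore have $x^{(t-1)}_{i,1}\leq h$, and so $\pi_{i,t-1}(x^{(t-1)}_{i,1})<h$. The induction hypothesis now shows that $x^{(t)}_{i,1}\geq h$ if and only if $x_{i,t+1}\geq h$. Thus the map $\pi_{k,0}$ of the array $x^{(t)}$ and the map $\pi_{k,t}$ of the array $x$ agree at $h$. Applying \eqref{EqPop} to $x^{(t)}$ and then using the induction hypothesis again, we obtain
\[x^{(t+1)}_{k,j}=\max\{\pi_{k,t}(h),\,x^{(t)}_{k,j+1}\}=\max\{\pi_{k,t}(h),\,\pi_{k,t-1}(x^{(t-1)}_{k,j+1}),\,x_{k,j+t+1}\}.\]
By \eqref{EqPop}, we have $x^{(t-1)}_{k,j+1}\leq h$. The middle term is therefore at most the first, which proves \eqref{EqStep}.
\end{proof}

To \dfn{scan} a word of nonnegative integers from $u$, set a counter equal to $u$ and read the word from right to left. Whenever the letter being read is at most the current value of the counter, add $1$ to the counter. The result of the scan is the final value of the counter. It is at least $u$ and is weakly increasing in $u$. Let $g_{k,h}(u)$ be the result of scanning $\ell_k(k+1)\cdots\ell_k(h)$ from $u$.

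\begin{theorem}\label{ThmSize}
For every $x\in\Tam(\nu)$ other than $\nu$, we have
\[|O(x)|=1+\max\{g_{k,x_{k,j}}(j-1):x_{k,j}>k\}.\]
\end{theorem}

\begin{proof}
By Lemma~\ref{LemPi}, we have $g_{k,h}(u)=g_{k,\pi_{k,u}(h)}(u+1)$ for $h>k$. Hence $g_{k,h}(u)$ is the least $t\geq u$ such that $\pi_{k,t-1}\circ\cdots\circ\pi_{k,u}(h)=k$. By Theorem~\ref{ThmIterates}, we have $x^{(t)}_{k,1}=k$ if and only if $g_{k,x_{k,j}}(j-1)\leq t$ for all $j\leq t+1$ with $x_{k,j}>k$. The restriction $j\leq t+1$ can be removed: if $x_{k,j}>k$ for some $j>t+1$, then $x_{k,t+1}>k$, and the inequality already fails for $j=t+1$. Finally, $|O(x)|-1$ is the least $t$ such that $x^{(t)}_{k,1}=k$ for all $k$.
\end{proof}

\begin{example}
Let $\nu=(\E^2\N)^3$, and let rows $0,1,2$ of $x$ begin with $(3,3)$, $(3,3)$, $(2,2)$. The words to be scanned for $k=0$ and $k=1$ are $022$ and $00$. Scanning them from $1$ gives $2$ and $3$, so $|O(x)|=4$. Now lower row $1$ to $(3,1)$. The word for $k=0$ becomes $011$, and scanning it from $1$ gives $4$. This smaller element has an orbit of size $5$.
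\end{example}

\subsection{Trees}
A \dfn{tree} is either empty or consists of a root with some \dfn{degree} $\gamma\geq0$ and a list $(T_\gamma,\ldots,T_1,T_0)$ of $\gamma+1$ trees. We say that $T_i$ occupies \dfn{slot $i$} of the root. The nodes are ordered recursively: first the root, then the nodes of $T_\gamma$, and so on down to $T_0$. The \dfn{signature} of a tree is the list of the degrees of its nodes in this order. Up to a shift of the degrees, these are the trees of \cite{CG}.

Given a tree with signature $(\gamma_0,\ldots,\gamma_n)$, name its nodes $0,\ldots,n$ in order. Let $x_{k,j}-k$ be the total number of nodes of the trees in those slots of node $k$ that have index at least $j$. This defines a bijection onto $\Tam(\nu)$. Indeed, the numbers $x_{0,\gamma_0}\leq\cdots\leq x_{0,1}$ divide $[1,n]$ into $\gamma_0+1$ possibly empty intervals. Condition (A2) for row $0$ says precisely that the entries of each later row $i$ stay in the interval containing $i$, so the claim follows by induction. For $\Tam_n(m)$, we discard node $0$, which has degree $0$, and obtain the trees with $n$ nodes of degree $m$.

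The \dfn{level} of a node in a tree $T$ is the largest index of a slot used by the path from the root of $T$ to that node. The root has level $0$. Let $g_T(u)$ be the result of scanning from $u$ the word formed by the levels of the nodes of $T$, in order.

If $i$ is a proper ancestor of $h$, then $a_{i,h}$ is the index of the slot of $i$ that leads to $h$. For all other $i<h$, we have $a_{i,h}=0$. Consequently, if $h$ belongs to the tree $T_j$ in slot $j$ of node $k$, then $\ell_k(h)$ is the level of $h$ in $T_j$. In Theorem~\ref{ThmSize}, a pair $(k,j)$ with $x_{k,j}=x_{k,j+1}$ can be omitted, since the pair $(k,j+1)$ contributes at least as much. We obtain the following criterion.

\begin{corollary}\label{CorTree}
A tree is $t$-sortable if and only if the list $(T_\gamma,\ldots,T_0)$ at each of its nodes satisfies
\begin{equation}\label{EqTest}
g_{T_\gamma}\circ\cdots\circ g_{T_i}(i-1)\leq t
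\end{equation}
for every $i\geq1$ such that $T_i$ is nonempty.
\end{corollary}

\section{Longest Forward Orbits}\label{SecLongest}

\subsection{A Characterization}
For integers $0\leq\lambda_1\leq\cdots\leq\lambda_s$, let $L(\lambda)$ be the number of integer sequences $0\leq p_1\leq\cdots\leq p_s$ with $p_i\leq\lambda_i$ for all $i$. By a theorem of Kreweras \cite{Kreweras},
\[L(\lambda_1,\ldots,\lambda_s)=\det\left[\binom{\lambda_i+1}{j-i+1}\right]_{i,j=1}^s.\]
Put $K(\alpha_1,\ldots,\alpha_s)=L(\alpha_1,\alpha_1+\alpha_2,\ldots,\alpha_1+\cdots+\alpha_s)$. Both $L$ and $K$ equal $1$ when $s=0$. Recording the horizontal positions of the north steps of a path shows that $|\Tam(\nu)|=K(\gamma_0,\ldots,\gamma_{n-1})$.

A \dfn{capacity} on an interval is a family $c=(c_{k,h})_{k<h}$ of nonnegative integers that is weakly decreasing in $h$. Let $A(c)$ be the set of arrays on that interval such that $a_{k,h}\leq c_{k,h}$ for all $k<h$.

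Assume that $\Tam(\nu)$ has more than one element. Call an index $k<n$ \dfn{critical} if $\gamma_k\geq1$ and $\gamma_k+n-k=\Theta(\nu)$. For critical $k$, define a capacity $c^k$ on $[k+1,n]$ by
\[c^k_{i,h}=\min\{\gamma_i,\ \gamma_k-1+n-h\}.\]

\begin{theorem}\label{ThmLongest}
An element $x\in\Tam(\nu)$ satisfies $|O(x)|=\Theta(\nu)$ if and only if there is a critical index $k$ such that
\[x_{k,\gamma_k}=n\qquad\text{and}\qquad a_{i,h}\leq\gamma_k-1+n-h\quad\text{for all }k<i<h\leq n.\]
Such an index $k$ is unique. The number of these elements is
\[\sum_{k\text{ critical}}K(\gamma_0,\ldots,\gamma_{k-1})\,|A(c^k)|.\]
\end{theorem}

\begin{proof}
If $x_{k,j}>k$, then $1+g_{k,x_{k,j}}(j-1)\leq j+x_{k,j}-k\leq\gamma_k+n-k$. Equality holds throughout if and only if $j=\gamma_k$, $x_{k,j}=n$, and the counter increases at every letter. The last condition says that $\ell_k(h)\leq\gamma_k-1+n-h$ for all $h>k$. The characterization now follows from Theorem~\ref{ThmSize}.

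If it held for two critical indices $k<k'$, then we would have $\gamma_{k'}=a_{k',n}\leq\gamma_k-1$. This is impossible because $\gamma_{k'}=\gamma_k+k'-k$.

Fix a critical $k$, and suppose that $x_{k,\gamma_k}=n$. By (A2), no row before row $k$ has an entry in $[k,n-1]$. Replacing $n$ with $k$ identifies the possible choices for these rows with the elements of $\Tam(\E^{\gamma_0}\N\cdots\E^{\gamma_{k-1}}\N)$. The rows after row $k$ can be chosen independently of these, and the allowed choices form the set $A(c^k)$.
\end{proof}

\subsection{A Determinantal Formula}
A \dfn{drop} of a capacity $c$ is a pair $(k,h)$ with $k+1<h$ and $c_{k,h-1}>c_{k,h}$. We call $c$ \dfn{regular} if, for every drop $(k,h)$ and every $h'>h$, the numbers $c_{i,h'}$ with $k<i<h'$ are all equal. The \dfn{diagonal sums} of a capacity on $[0,n]$ are
\[\lambda_d=\sum_{i=0}^{d-1}c_{i,\,i+n+1-d}\qquad(1\leq d\leq n).\]
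They form a weakly increasing sequence. For other intervals, we define them by translation.

\begin{lemma}\label{LemDiagonal}
If $c$ is a regular capacity with diagonal sums $\lambda$, then $|A(c)|=L(\lambda)$.
\end{lemma}

\begin{proof}
We use induction on the \dfn{defect} $\sum_{k<h}(c_{k,k+1}-c_{k,h})$. If the defect is $0$, then $c_{k,h}$ depends only on $k$, so $A(c)$ is a $\nu$-Tamari lattice and the claim holds.

Otherwise, take the interval to be $[0,n]$ and choose a drop $(k,h)$ with $h$ minimal. We will use two facts:
\begin{enumerate}
\item[(a)] each row of $c$ is constant in the columns before $h$;
\item[(b)] each column after $h$ is constant in the rows after $k$.
\end{enumerate}
Obtain $c^+$ from $c$ by adding $1$ to $c_{k,h}$. This is a capacity of smaller defect. It is regular, since the columns after $h$ are unchanged and its only possible new drop is $(k,h+1)$. Put $j=c^+_{k,h}$, $w=h-k$, and $d=n+1-w$. The diagonal sums $\lambda^+$ of $c^+$ are obtained from $\lambda$ by adding $1$ to $\lambda_d$. Counting the sequences with $p_d=\lambda_d^+$ gives
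\begin{equation}\label{EqLdiff}
L(\lambda^+)-L(\lambda)=L(\lambda_1,\ldots,\lambda_{d-1})\,L(0,\lambda^+_{d+1}-\lambda^+_d,\ldots,\lambda^+_n-\lambda^+_d).
\end{equation}

Now let $x\in A(c^+)\setminus A(c)$, so that $a_{k,h}=j$. Either $h=n$ or $c_{k,h+1}<j$, so $x_{k,j}=h>x_{k,j+1}$. By (A2), the entries of rows $k+1,\ldots,h$ are at most $h$, and no row before row $k$ has an entry in $[k,h-1]$. We split $x$ into two arrays. The \emph{inner} array, on $[k,h]$, consists of rows $k,\ldots,h$ with the first $j$ entries of row $k$ removed. The \emph{outer} array, on $[0,n-w]$, is obtained by deleting rows $k+1,\ldots,h$ and collapsing $[k,h]$ to the single point $k$. Thus entries in $[k,h]$ become $k$, while entries and row indices greater than $h$ decrease by $w$.

The constraints on the inner array are given by the capacity $c'$ obtained by restricting $c^+$ to $[k,h]$ and subtracting $j$ from row $k$. The constraints on the outer array are given by
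\[c''_{i,h'}=\begin{cases}c_{i,h'}&\text{if }h'<k,\\ c_{i,h'+w}&\text{if }i\leq k\leq h',\\ c_{i+w,h'+w}&\text{if }i>k.\end{cases}\]
Every pair in $A(c')\times A(c'')$ arises from exactly one $x$. To recover it, add $w$ to each entry of the outer array that is at least $k$ and to each row index greater than $k$. Keep the first $j$ entries of row $k$, the last of which equals $h$, follow them with row $k$ of the inner array, and insert the remaining inner rows. Therefore
\begin{equation}\label{EqAdiff}
|A(c^+)|-|A(c)|=|A(c'')|\,|A(c')|.
\end{equation}

By (a) and (b), we have $c''_{i,h'}=c_{i,h'+w}$ in all three cases. Hence $c''$ is regular and has diagonal sums $\lambda_1,\ldots,\lambda_{d-1}$. The capacity $c'$ is regular because its drops lie in its last column. For $0\leq e<w$, we have
\[\lambda^+_{d+e}=\sum_{i<k}c_{i,i+w-e}+\sum_{i=k}^{k+e}c^+_{i,i+w-e}+\sum_{h'>h}c_{h'-w+e,h'}.\]
The first sum is independent of $e$ by (a), and the third is independent of $e$ by (b). The middle sum equals $j$ when $e=0$. It follows that the diagonal sums of $c'$ are the numbers $\lambda^+_{d+e}-\lambda^+_d$ for $0\leq e<w$.

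Up to additive constants, the rows of each of $c'$ and $c''$ are segments of distinct rows of $c^+$. Their defects are thus at most that of $c^+$. The induction hypothesis applies to $c^+$, $c'$, and $c''$, and comparing \eqref{EqLdiff} with \eqref{EqAdiff} completes the proof.
\end{proof}

\begin{theorem}\label{ThmDet}
Suppose that, for each critical $k$, there are no indices $k<i<i'<n$ with $\gamma_i>\max\{\gamma_k,\gamma_{i'}+2\}$. Then the number of $\mu\in\Tam(\nu)$ with $|O(\mu)|=\Theta(\nu)$ is
\[\sum_{k\text{ critical}}K(\gamma_0,\ldots,\gamma_{k-1})\,L(\lambda^k_1,\ldots,\lambda^k_{n-k-1}),\qquad\text{where}\quad\lambda^k_d=\sum_{i=1}^d\min\{\gamma_{k+i},\,\gamma_k-1+d-i\}.\]
\end{theorem}

\begin{proof}
The numbers $\lambda^k_d$ are the diagonal sums of $c^k$, so we only need to check that $c^k$ is regular. Let $(i,h)$ be a drop with $h<n$. Then $\gamma_i\geq\gamma_k+n-h>\gamma_k$. The hypothesis gives $\gamma_{i'}\geq\gamma_k+n-h-2$ for all $i<i'<n$. Hence $c^k_{i',h'}=\gamma_k-1+n-h'$ whenever $h'>h$ and $i<i'<h'$.
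\end{proof}

The hypothesis holds if $\gamma_0,\ldots,\gamma_{n-1}$ is weakly increasing or weakly decreasing. It also holds for every rational Tamari lattice, since there any two of $\gamma_1,\ldots,\gamma_n$ differ by at most $1$.

\begin{example}
For $\Tam_n(m)$, the only critical index is $1$, and $\lambda^1_d=md-1$ for $1\leq d\leq n-2$. For the rational Tamari lattice with $(a,b)=(8,11)$, we have $(\gamma_0,\ldots,\gamma_8)=(0,1,1,2,1,1,2,1,2)$. Again the only critical index is $1$, and there are $L(0,1,2,4,5,6)=227$ orbits of the maximum size $8$. Since $227$ is prime, one should not expect a product formula like \eqref{EqDefant} for all rational Tamari lattices.
\end{example}

\subsection{Primitive Paths}
A path in $\Tam_n(m)$ is \dfn{primitive} if it meets the line $y=x/m$ only at its endpoints. As noted in \cite[Section~4.3]{Defant}, this is equivalent to $x_{1,1}=n$. In terms of trees, slot $0$ of the root is empty. We call such trees primitive as well.

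Call a nonempty tree whose nodes have degree $m$ \dfn{slow} if the path from its root to its last node uses no slot of index $m$. By Theorem~\ref{ThmLongest}, an element of $\Tam_{n+1}(m)$ has a longest orbit if and only if slot $m$ of its root holds a slow tree with $n$ nodes.

Define a map $\psi$ on primitive trees as follows. It fixes the tree with one node. Any other primitive tree has the form $T=(T_m,\ldots,T_j,\emptyset,\ldots,\emptyset)$, where $j\geq1$ and $T_j=(U_m,\ldots,U_0)$ is nonempty. Let $U'=(U_{m-1},\ldots,U_0,\emptyset)$, which is primitive, and put
\[\psi(T)=(T_m,\ldots,T_{j+1},U_m,\psi(U'),\emptyset,\ldots,\emptyset).\]

\begin{proposition}\label{PropBijection}
The map $\psi$ is a bijection from primitive trees with $n$ nodes to slow trees with $n$ nodes. It therefore matches the primitive paths in $\Tam_n(m)$ with the elements of $\Tam_{n+1}(m)$ that have longest orbits.
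\end{proposition}

\begin{proof}
We use induction on $n$. The tree $\psi(U')$ is slow and occupies the last nonempty slot of the root of $\psi(T)$, which has index $j-1<m$. Hence $\psi(T)$ is slow, and it has as many nodes as $T$. Conversely, in a slow tree with at least two nodes, the last nonempty slot of the root has index $j-1$ for some $j\in[1,m]$ and holds a slow tree. That tree determines $U'$ by induction, and the other slots determine $U_m$ and $T_{j+1},\ldots,T_m$.
\end{proof}

\section{Forward Orbits of Every Size}\label{SecEvery}

\subsection{Arbitrary Lattice Paths}
Let $h_t(\nu)$ be the number of $t$-sortable elements of $\Tam(\nu)$, so that $h_t(\nu)-h_{t-1}(\nu)$ counts the orbits of size $t+1$. Fix $t\in\{0,1,\ldots,\infty\}$. Every tree is regarded as $\infty$-sortable, and the empty tree is $t$-sortable for all $t$.

Let $z_0,z_1,\ldots$ be noncommuting variables, and give a tree with signature $(\gamma_0,\ldots,\gamma_n)$ the weight $z_{\gamma_0}\cdots z_{\gamma_n}$. We consider three kinds of sums of weights of $t$-sortable trees:
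\begin{itemize}
\item $S$ is the sum over all of them;
\item $P_{b,a}$ is the sum over those $T$ with $g_T(a)=b$;
\item $X_{j,\gamma}$ is the sum over those whose root has degree $\gamma$ and has no nonempty slot of index at most $j$.
\end{itemize}
Thus $h_t(\nu)$ is the coefficient of $z_{\gamma_0}\cdots z_{\gamma_n}$ in $S$. We have $P_{a,a}=1$, since a root always increases the counter. If $T_i$ is nonempty, then the left side of \eqref{EqTest} is at least $i$, so $X_{j,\gamma}=z_\gamma$ for $j\geq\min\{\gamma,t\}$. Finally, put
\[W^{j,e}_{b,a}=\sum P_{u_{e+1},u_e}\cdots P_{u_{j+1},u_j},\]
where the sum is over all $a=u_j\leq\cdots\leq u_{e+1}=b$ such that $u_i\geq i$ for $j\leq i\leq e$. For $e=j-1$, this is $1$ if $a=b$ and $0$ otherwise.

\begin{lemma}\label{LemPrune}
Let $T=(T_\gamma,\ldots,T_0)$, let $0\leq e\leq\gamma$ and $b\leq t$, and assume that $e=\gamma$ or $b\leq e$. Suppose that $g_{T_e}\circ\cdots\circ g_{T_i}(i-1)\leq b$ for each $i\in[1,e]$ with $T_i$ nonempty. Let $T^*$ be obtained by emptying slots $0,\ldots,e$ of the root. Then $T$ is $t$-sortable if and only if $T^*,T_e,\ldots,T_0$ are.
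\end{lemma}

\begin{proof}
By Corollary~\ref{CorTree}, we only need to show that if $T^*$ is $t$-sortable, then \eqref{EqTest} holds at the root of $T$ for the nonempty slots $i\in[1,e]$. Its left side is at most $g_{T_\gamma}\circ\cdots\circ g_{T_{e+1}}(b)$. If $T^*$ is a single node, this equals $b\leq t$. Otherwise, let $i'>e$ be minimal with $T_{i'}$ nonempty. Then $b\leq e\leq i'-1$, so the quantity is at most $g_{T_\gamma}\circ\cdots\circ g_{T_{i'}}(i'-1)\leq t$.
\end{proof}

\begin{theorem}\label{ThmRec}
We have $S=\big(1-\sum_\gamma X_{0,\gamma}\big)^{-1}$ and
\begin{align}
P_{b+1,a}&=\sum_{\gamma\geq0}X_{b,\gamma}\,W^{0,\min\{\gamma,b\}}_{b,a}&&(0\leq a\leq b<t),\label{EqP}\\
X_{j,\gamma}&=\sum_{b=j}^tX_{b+1,\gamma}\,W^{j,\min\{\gamma-1,b\}}_{b,j}&&(0\leq j<\min\{\gamma,t\}).\label{EqX}
\end{align}
These equations determine the number of orbits of each size in $\Tam(\nu)$, using a number of arithmetic operations that is polynomial in the length of $\nu$.
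\end{theorem}

\begin{proof}
The formula for $S$ holds because \eqref{EqTest} does not involve $T_0$.

To prove \eqref{EqP}, scan $T=(T_\gamma,\ldots,T_0)$ from $u_0=a$. The level in $T$ of a node of $T_i$ is the maximum of $i$ and its level in $T_i$. If the counter enters $T_i$ with a value $u_i\geq i$, it therefore leaves with the value $u_{i+1}=g_{T_i}(u_i)$. If it enters with a value less than $i$, it does not change again until the root adds $1$. Let $e$ be the last index for which the first case occurs, and let $b=u_{e+1}\geq e$. Then $g_T(a)=b+1$. Either $e=\gamma$ or $b<e+1$, so $e=\min\{\gamma,b\}$. When $b<t$, Lemma~\ref{LemPrune} applies, and the weight of $T$ is the product of the weights of $T^*,T_e,\ldots,T_0$. Conversely, a tree counted by $X_{b,\gamma}$ and a list $(T_e,\ldots,T_0)$ counted by $W^{0,e}_{b,a}$ with $e=\min\{\gamma,b\}$ combine to form a tree that yields the same $e$ and $b$. This proves \eqref{EqP}.

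To prove \eqref{EqX}, suppose that $T_0,\ldots,T_j$ are empty. Put $u_j=j$, and define $u_{i+1}=g_{T_{i+1}}(u_i)$ for as long as $i\leq\gamma-1$ and $u_i\geq i$. Let $b=u_{e+1}$ be the last value defined. As before, $e=\min\{\gamma-1,b\}$. If $T_{j+1}$ is empty, then $b=j\leq t$. If $T_{j+1}$ is nonempty and $T$ is $t$-sortable, then \eqref{EqTest} gives $b\leq t$. We can thus apply Lemma~\ref{LemPrune} with $e+1$ in place of $e$. It splits $T$ into a tree counted by $X_{b+1,\gamma}$ and a list counted by $W^{j,e}_{b,j}$, and this splitting is again reversible.

To compute $h_t(\nu)$, we only need the coefficients of the factors of the word $z_{\gamma_0}\cdots z_{\gamma_n}$, and we may assume that $t$ is at most the length of $\nu$. Treat the factors in order of increasing length. For each one, compute its coefficients in the $X_{j,\gamma}$ in order of decreasing $j$, then in the $P_{b,a}$, and then in the series $W$ by means of
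\[W^{j,e}_{b,a}=\sum_{u=\max\{a,e\}}^bP_{b,u}W^{j,e-1}_{u,a}.\]
Because the $X_{j,\gamma}$ have no constant term, each step uses only coefficients that are already known. The same is true of the equation $S=1+\sum_\gamma X_{0,\gamma}S$.
\end{proof}

Induction on $b-a$ in \eqref{EqP} gives the following consequence.

\begin{corollary}\label{CorUniversal}
For $a\leq b\leq t$, each of $P_{b,a}$ and $W^{j,e}_{b,a}$ is a linear combination of products of the form $X_{b-1,*}X_{b-2,*}\cdots X_{a,*}$, where each $*$ stands for some degree. The coefficients are nonnegative integers that do not depend on $t$.
\end{corollary}

\subsection{$m$-Tamari Lattices}
Fix $m\geq1$, and let
\[(\sigma_1,\sigma_2,\ldots)=(1,2,\ldots,m-1,\ m-1,\ m,m,m,\ldots).\]
That is, $\sigma_m=m-1$ and $\sigma_i=\min\{i,m\}$ for $i\neq m$. For $0\leq j<m$ and $b>j$, put
\[r(j,b)=K(\sigma_{j+1},\ldots,\sigma_{b-1}).\]
Let $F=1+zF^{m+1}$ be the generating function of all trees whose nodes have degree $m$. Put $y=1/F$ and $q=1-y=zF^m$. Lagrange inversion gives
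\begin{equation}\label{EqLagrange}
[z^s]F^e=\frac es\binom{(m+1)s+e-1}{s-1}\qquad(s\geq1,\ e\in\mathbb Z).
\end{equation}

\begin{theorem}\label{ThmGF}
Fix $t\geq0$. Let $X_j=z$ for $j\geq m$, and define $X_{m-1},\ldots,X_0$ successively by
\[X_j=X_{j+1}\left(1-\sum_{b=j+1}^tr(j,b)\,X_{b+1}\prod_{i=j+1}^{b-1}X_i\right)^{-1}.\]
The number of $\mu\in\Tam_n(m)$ with $|O(\mu)|\leq t+1$ is the coefficient of $z^n$ in $X_0/(1-X_0)$.
\end{theorem}

\begin{proof}
In Theorem~\ref{ThmRec}, set $z_m=z$ and all other variables equal to $0$, and write $X_j=X_{j,m}$. By Corollary~\ref{CorUniversal}, we have $W^{j,\min\{m-1,b\}}_{b,j}=r'(j,b)X_j\cdots X_{b-1}$ for integers $r'(j,b)$ that do not depend on $t$, where $r'(j,j)=1$. Equation \eqref{EqX} now gives the theorem with $r'$ in place of $r$. (For $t\leq j<m$, both sides of the displayed equation are $z$.)

We identify $r'$ by taking $t=\infty$. In this case, $X_j=zF^{m-j}=qy^j$ for $j\leq m$. Moreover,
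\[\min\{b+1,m\}+\sum_{i=j+1}^{b-1}\min\{i,m\}=\sigma_{j+1}+\cdots+\sigma_b+1.\]
The equation for $X_j$ thus becomes
\begin{equation}\label{EqWalk}
\sum_{b>j}r'(j,b)\,q^{b-j-1}(1-q)^{\sigma_{j+1}+\cdots+\sigma_b+1}=1.
\end{equation}
Since $q=z+O(z^2)$, this is an identity of power series in $q$, and it determines the numbers $r'(j,b)$ one after another.

It remains to show that $r$ satisfies \eqref{EqWalk}. Consider a random walk from the origin that steps north with probability $q$ and east with probability $1-q$. Stop it when it reaches a point $(\sigma_{j+1}+\cdots+\sigma_b+1,\,b-j-1)$ with $b>j$, or when it reaches a fixed height $H$. For $b-j-1<H$, exactly $r(j,b)$ walks stop at the point indexed by $b$, as we see by recording the positions of their north steps. The total probability is $1$, so $r$ satisfies \eqref{EqWalk} modulo $q^H$ for every $H$.
\end{proof}

\begin{example}
For $m=1$, the number $r(0,b)$ is the Catalan number $C_{b-1}$, and we recover Hong's series $z/(1-z-\sum_{b=1}^tC_{b-1}z^b)$. For $t=2$ and $m\geq2$, we recover Defant's series $z/(1-3z-z^2)$. For $t=3$ and $m\geq3$, we obtain $z(1-z)/(1-5z+z^2-z^3)$. The series is always rational, in agreement with \cite[Conjecture~5.1]{Defant}.
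\end{example}

\subsection{Orbits of Nearly Maximum Size}
To count long orbits, we must let $t$ grow with $n$. We therefore isolate the dependence on $t$ in Theorem~\ref{ThmGF}. Let $w_0,\ldots,w_{m-1}$ be commuting variables. In this subsection, $X_j=z$ for $j\geq m$, while for $j<m$ we put
\[X_j=\frac{X_{j+1}}{1-B_j},\qquad B_j=\sum_{b=j+1}^{m-1}r(j,b)\,X_{b+1}\prod_{i=j+1}^{b-1}X_i+w_j\prod_{i=j+1}^{m-1}X_i.\]
Define
\[\Phi(z,w)=\frac{X_0}{1-X_0},\qquad R_j(z)=\sum_{s\geq1}r(j,m-1+s)z^s,\qquad\Lambda_j(z)=\frac{\partial\Phi}{\partial w_j}(z,R(z)).\]
Let $R^{\leq s}$ denote the result of truncating every $R_j$ after degree $s$. For $s\geq 0$, the series in Theorem~\ref{ThmGF} with $t=m-1+s$ is $\Phi(z,R^{\leq s})$.

\begin{theorem}\label{ThmNear}
Let $d\geq0$ and $n\geq2d+2$. The number of $\mu\in\Tam_n(m)$ with $|O(\mu)|=m+n-1-d$ is
\[\sum_{j=0}^{m-1}r(j,m+n-2-d)\,[z^{d+1}]\Lambda_j.\]
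For fixed $m$ and $d$, this equals $[z^{n-d-1}]G(F)$ for a Laurent polynomial $G$ with integer coefficients that does not depend on $n$. By \eqref{EqLagrange}, it is thus a sum of a bounded number of binomial terms.
\end{theorem}

\begin{proof}
Put $s=n-d-1$, so that $n\leq2s$. Since $\Phi$ is divisible by $z$, Taylor expansion at $w=R(z)$ gives
\begin{equation}\label{EqTaylor}
\Phi(z,R^{\leq s})-\Phi(z,R^{\leq s-1})=\sum_j\big([z^s]R_j\big)z^s\Lambda_j+O(z^{2s+1}).
\end{equation}
Taking the coefficient of $z^n$ proves the first claim.

The substitution $w=R(z)$ corresponds to $t=\infty$, so it gives $X_j=qy^j$ for $j\leq m$ and $B_j=q$. By the definition of $B_j$, the product of $R_j$ with $q^{m-1-j}$ and a power of $y$ is an integer polynomial in $q$. This polynomial is divisible by $q^{m-1-j}$ because $R_j$ is a power series. Hence $R_j$ is an integer Laurent polynomial in $y=1/F$, and we can take $G=\sum_j([z^{d+1}]\Lambda_j)R_j$.
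\end{proof}

\begin{corollary}
For $n\geq4$, the number of orbits of size $m+n-2$ in $\Tam_n(m)$ is given by \eqref{EqSecond}.
\end{corollary}

\begin{proof}
The equations $B_j=q$ give $R_{m-1}=1-F^{-1}$ and, for $m\geq2$, $R_{m-2}=F^{m-1}-F^{-1}$. Since $X_0=z\prod_i(1-B_i)^{-1}$, we have
\[\Lambda_j=zF^{m+3}\sum_{i=0}^{m-1}\frac{\partial B_i}{\partial w_j}(z,R(z)).\]
For $m=1$, this says that $\Lambda_0=zF^4$. Let $m\geq2$. Every $X_i$ and $R_i$ is divisible by $z$, and $X_i\equiv z/(1-w_{m-1})\pmod{z^2}$ for $i<m$. Modulo $z^2$, the sum therefore receives contributions only from $w_{m-1}$ in $B_{m-1}$, from $w_{m-2}X_{m-1}$ in $B_{m-2}$, and from $X_{i+2}$ in $B_i$ for $0\leq i\leq m-3$. Modulo $z^3$, we find that $\Lambda_{m-1}\equiv z+(2m+1)z^2$, that $\Lambda_{m-2}\equiv z^2$, and that all other $\Lambda_j$ vanish. For every $m\geq 1$, the required number is thus $[z^{n-2}](F^{m-1}-(2m+2)F^{-1})$. Now apply \eqref{EqLagrange}.
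\end{proof}

The same computation with $d=0$ gives $-[z^{n-1}]F^{-1}$, which is \eqref{EqDefant}.

\begin{example}\label{ExSmall}
Let $n\geq2d+2$. In $\Tam_n(1)$, the number of orbits of size $n-d$ is
\[C_{n-d-2}\,[z^d]F^4=\frac2{d+2}\binom{2d+4}dC_{n-d-2}.\]
For $m=2$, we have $\Phi=z/((1-z)(1-w_1)-zw_0-z)$, so $\Lambda_1=z(1-z)F^6$ and $\Lambda_0=z^2F^6$. The number of orbits of size $n+1-d$ in $\Tam_n(2)$ is therefore
\[[z^{d-1}]F^6\cdot[z^{n-d-1}]F-[z^d]F^6\cdot[z^{n-d-1}]F^{-1}.\]
\end{example}

\section{Typical Forward Orbits}\label{SecTypical}

Let $\gamma_0,\gamma_1,\ldots$ be a sequence of nonnegative integers with period $p$ and maximum $M\geq1$. Put $\nu_n=\E^{\gamma_0}\N\E^{\gamma_1}\cdots\N\E^{\gamma_{n-1}}$. The elements of $\Tam(\nu_n)$ are trees with $n$ nodes, and $\Tam(\nu_n)\cong\Tam_n(m)$ when all $\gamma_i$ equal $m$. The maximum orbit size $\Theta(\nu_n)$ is at most $n+M-1$, and the difference between these two numbers is constant for large $n$.

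\subsection{A Composition Formula}
Set $z_\gamma=0$ for $\gamma>M$, and let $F$ now denote the sum of the weights of all trees. We will pass to $p\times p$ matrices, indexed by $\mathbb Z/p\mathbb Z$, through the substitution
\begin{equation}\label{EqMatrix}
z_\gamma\mapsto z\sum_{i:\,\gamma_i=\gamma}\mathbf e_{i,i+1},
\end{equation}
where the $\mathbf e_{i,i+1}$ are matrix units. Let $I+Y$ be the image of $F$. For $n\geq 1$, the coefficient $[z^n]Y_{i,i+n}$ is the number of trees with signature $(\gamma_i,\ldots,\gamma_{i+n-1})$, which is positive. All other coefficients of $Y$ are zero. Similarly, the entries in row $0$ of the image of $S$ add up to
\[H_t(z)=1+\sum_{n\geq1}h_t(\nu_n)z^n.\]

Call a power series in commuting variables \dfn{positive rational} if it has nonnegative coefficients and is a quotient of polynomials whose denominator has a nonzero constant term. We reuse the letters $\Phi$, $R$, and $\Lambda$ for the analogues of the series in Theorem~\ref{ThmNear}.

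\begin{proposition}\label{PropComposition}
There are finitely many nonzero series $R_i(z)$ without constant term and a positive rational series $\Phi(z,w)$ such that
\[H_{M-1+s}(z)=\Phi(z,R^{\leq s})\qquad(1\leq s\leq\infty).\]
Each $R_i$ is a positive rational series in $z$ and the entries of $Y$.
\end{proposition}

\begin{proof}
Regard $P_{b,a}$ and $W^{j,e}_{b,a}$ as the expressions in Corollary~\ref{CorUniversal}, which do not depend on $t$. In them, replace $X_{u,\gamma}$ with $z_\gamma$ for $u\geq M$, and treat the $X_{u,\gamma}$ with $u<M$ as independent noncommuting symbols. For $a\geq M$, only the variables $z_\gamma$ occur, and the case $t=\infty$ shows that $\sum_{b\geq a}P_{b,a}=F$.

For $a<M$, put $Q_a=\sum_{b\geq M}P_{b,a}$. Splitting the definition of $W$ at the first index $i$ with $u_{i+1}\geq M$, we obtain
\begin{equation}\label{EqSplit}
\sum_{b\geq M}W^{j,e}_{b,a}=\sum_{i=j}^e\ \sum_{u=\max\{a,i\}}^{M-1}F^{e-i}\,Q_u\,W^{j,i-1}_{u,a}\qquad(a<M,\ e\leq M).
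\end{equation}
Insert this into the identity
\[Q_a=P_{M,a}+\sum_\gamma z_\gamma\sum_{b\geq M}W^{0,\gamma}_{b,a},\]
which follows from \eqref{EqP}. In the terms with $u=a$, the last factor $W^{0,i-1}_{a,a}$ equals $1$. Hence $Q_a=G_aQ_a+Q_a'$, where
\[G_a=\sum_\gamma z_\gamma\sum_{i=0}^{\min\{a,\gamma\}}F^{\gamma-i}\]
and $Q_a'$ consists of $P_{M,a}$ and the terms with $u>a$. Thus $Q_a=(1-G_a)^{-1}Q_a'$. By downward induction on $a$, each $Q_a$ is a finite sum of terms
\begin{equation}\label{EqShape}
V\cdot X_{M-1,*}\cdots X_{a,*},
\end{equation}
where $V$ is a product of factors of the forms $z_\gamma$, $F$, and $(1-G_u)^{-1}$. By \eqref{EqSplit}, the series $z_\gamma\sum_{b\geq M}W^{j,\gamma-1}_{b,j}$ with $j<\gamma$ is also a finite sum of terms \eqref{EqShape}, with $a=j$ and with every $V$ lacking a constant term. In this sum, the part of $V$ of degree $l$ belongs to the index $b=M-1+l$.

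Now apply \eqref{EqMatrix} to the series $V$ that occur in these last sums, and let the $R_i$ be the nonzero entries of the resulting matrices. They are positive rational in $z$ and the entries of $Y$. For $t=M-1+s$, the terms of \eqref{EqX} with $b\geq M$ are obtained by truncating the $R_i$ after degree $s$. The remaining terms have a form that is independent of $t$.

Replace each truncated $R_i$ with a variable $w_i$. For fixed $j<M$, the equations \eqref{EqX} become a linear system
\[X_{j,\gamma}=X_{j+1,\gamma}+\sum_{\gamma'}B_{j,\gamma,\gamma'}X_{j,\gamma'},\]
where $B_{j,\gamma,\gamma'}=0$ for $\gamma\leq j$. The entries of $B_{j,\gamma,\gamma'}$ are polynomials in $z$, $w$, and the entries of the $X_{u,*}$ with $u>j$. They have nonnegative coefficients and no constant terms. By downward induction on $j$, all entries of the $X_{j,\gamma}$ are positive rational in $z$ and $w$ and have no constant terms. Let $\Phi$ be the sum of the entries in row $0$ of $(I-\sum_\gamma X_{0,\gamma})^{-1}$.
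\end{proof}

We discard any variable $w_i$ on which $\Phi$ does not depend, and we put $\Lambda_i=\frac{\partial\Phi}{\partial w_i}(z,R(z))$.

\begin{lemma}\label{LemAsymptotics}
There is $\rho>0$ such that each series $G$ among the entries of $Y$, the $R_i$, the $\Lambda_i$, and $H_\infty$ satisfies
\[[z^n]G=\rho^{-n}n^{-3/2}\big(\alpha_G(n)+O(1/n)\big),\]
where $\alpha_G$ is nonnegative and has period $p$. The numbers $\alpha_{Y_{i,i+n}}(n)$ and $\alpha_{H_\infty}(n)$ are positive. Moreover, $\Phi$ converges at $(\theta\rho,\theta R(\rho))$ for some $\theta>1$.
\end{lemma}

\begin{proof}
Decomposing a tree at its root gives the polynomial system
\[Y_{i,j}=z\big((I+Y)^{\gamma_i+1}\big)_{i+1,j}.\]
The right side always involves $Y_{i+1,j}$. If $\gamma_i\geq1$, it also involves $Y_{i+1,l}Y_{l,j}$ for every $l$. The system is therefore nonlinear and has a strongly connected dependency graph. Its coefficients are nonnegative, and its right side is divisible by $z$ and is nonzero at $Y=0$.

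For such a system, the Drmota--Lalley--Woods theorem (\cite[Theorem~2.33]{Drmota}, \cite[Theorem~VII.6]{FS}) states the following. The entries of $Y$ have a common radius of convergence $\rho\in(0,\infty)$ and are finite at $\rho$. Near $\rho$, each is an analytic function of $\sqrt{1-z/\rho}$ with a nonzero linear term. The Jacobian matrix of the right side with respect to $Y$ has spectral radius $1$ at $(\rho,Y(\rho))$.

If $\zeta^p=1$, then $Y_{i,j}(\zeta z)=\zeta^{j-i}Y_{i,j}(z)$, so expansions of the same kind hold at $\zeta\rho$. At any other point $z$ with $|z|=\rho$, we have $|Y_{i,j}(z)|<Y_{i,j}(\rho)$ for all $i$ and $j$. By the Perron--Frobenius theorem, the Jacobian matrix there has spectral radius less than $1$, and the implicit function theorem continues $Y$ analytically past that point.

Suppose that a positive rational series $G$ converges at a point $\mathbf a$ with positive coordinates. Then the rational function $\theta\mapsto G(\theta\mathbf a)$ is bounded on the unit disc, so $G$ converges at $\theta\mathbf a$ for some $\theta>1$. Now $\Phi(\rho,R(\rho))=H_\infty(\rho)=1+\sum_jY_{0,j}(\rho)$ is finite, and hence so is each $R_i(\rho)$. The observation thus applies to $\Phi$ and to the series expressing the $R_i$ in terms of $z$ and $Y$. Consequently, $R_i$ and $\Lambda_i$ are analytic on the closed disc of radius $\rho$ except at the points $\zeta\rho$, near which they are analytic functions of $\sqrt{1-z/(\zeta\rho)}$. Singularity analysis \cite[Theorem~VI.5]{FS} gives the stated estimates.
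\end{proof}

\subsection{The Limiting Distribution}
We first show that short orbits are rare.

\begin{lemma}\label{LemTail}
We have $[z^n]\Phi(z,R^{\leq\lfloor n/2\rfloor})=O(\rho^{-n}n^{-5/2})$.
\end{lemma}

\begin{proof}
Consider a term $\varphi\,z^ew_{i_1}\cdots w_{i_k}$ of $\Phi$. Let $\xi_1,\ldots,\xi_k$ be independent random variables with
\[\mathbb P(\xi_a=l)=\rho^l[z^l]R_{i_a}/R_{i_a}(\rho)=O(l^{-3/2}).\]
The term contributes $\rho^{-n}\varphi\rho^eR_{i_1}(\rho)\cdots R_{i_k}(\rho)\,\mathbb P(\mathscr E)$ to the coefficient, where $\mathscr E$ is the event that $e+\xi_1+\cdots+\xi_k=n$ and every $\xi_a$ is at most $n/2$. Since $\Phi$ converges at $(\theta\rho,\theta R(\rho))$, it suffices to prove that
\[\mathbb P(\mathscr E)=O\big((1+e+k)^6n^{-5/2}\big),\]
uniformly over all terms.

This is clear if $e>n/4$. Otherwise, $\mathscr E$ forces $k\geq2$ and forces the two largest variables to be at least $n/(4k)$. There are at most $k^2$ choices for their indices. Fix one choice, condition on the other variables, and let $v$ be their sum plus $e$. The two chosen variables must add up to $n-v$, and each is at most $n/2$. This leaves at most $\min\{v,n\}+1$ pairs of values, each of which has probability $O(k^3n^{-3})$. The expected value of $\min\{v,n\}$ is at most $e+O(k\sqrt n)$, so the bound follows.
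\end{proof}

\begin{theorem}\label{ThmLimit}
Let $\mu_n$ be a uniformly random element of $\Tam(\nu_n)$, and let $n\to\infty$ within a fixed residue class modulo $p$. Then $D_n=n+M-1-|O(\mu_n)|$ converges in distribution to an almost surely finite random variable. Moreover, there is a constant $c>0$ such that
\[\mathbb E\,|O(\mu_n)|=n-c\sqrt n+O(1).\]
\end{theorem}

\begin{proof}
The element $\mu_n$ is $(M-1+s)$-sortable exactly when $D_n\geq n-1-s$. Proposition~\ref{PropComposition} and Lemmas~\ref{LemAsymptotics} and~\ref{LemTail} therefore give
\begin{equation}\label{EqTail}
\mathbb P(D_n\geq n/2-1)=O(1/n).
\end{equation}

Let $0\leq d<n/2-1$ and $s=n-d-1$, so that $n<2s$. The expansion \eqref{EqTaylor} holds in the present setting with error $O(z^{2s})$. Hence exactly $\sum_i[z^s]R_i\cdot[z^{d+1}]\Lambda_i$ elements have $D_n=d$. By Lemma~\ref{LemAsymptotics}, we have, uniformly in $d$,
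\begin{equation}\label{EqLocal}
\mathbb P(D_n=d)=\left(1-\frac{d+1}n\right)^{-3/2}\omega_d+O\big(n^{-1}(d+1)^{-3/2}\big),
\end{equation}
where
\[\omega_d=\frac{\rho^{d+1}}{\alpha_{H_\infty}(n)}\sum_i\alpha_{R_i}(n-d-1)\,[z^{d+1}]\Lambda_i.\]
The number $\omega_d$ depends on $n$ only through its residue class. The same lemma gives $\omega_d=\beta(d)d^{-3/2}+O(d^{-5/2})$ for a function $\beta$ of period $p$. Thus $\mathbb P(D_n=d)\to\omega_d$ for each $d$, and \eqref{EqTail} and dominated convergence show that $\sum_d\omega_d=1$.

Let $\overline\beta$ be the average of $\beta$ over a period. By \eqref{EqTail} and \eqref{EqLocal},
\begin{align*}
\mathbb E D_n&=\sum_{1\leq d<n/2-1}\beta(d)\,d^{-1/2}\left(1-\frac{d+1}n\right)^{-3/2}+O(1)\\
&=\overline\beta\sqrt n\int_0^{1/2}u^{-1/2}(1-u)^{-3/2}\,du+O(1)=2\overline\beta\sqrt n+O(1).
\end{align*}
The second equality uses the fact that the function multiplying $\beta(d)$ has total variation $O(1)$ on the range of summation.

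It remains to prove that $c=2\overline\beta$ is positive. Let $k$ be the first index with $\gamma_k\geq1$. For an integer $h$ with $n/3\leq h\leq2n/3$, consider the elements with $x_{k,1}=h$ and $x_{k,2}=k$. They correspond to pairs of trees with signatures $(\gamma_{k+1},\ldots,\gamma_h)$ and $(\gamma_{h+1},\ldots,\gamma_{n-1})$. By Lemma~\ref{LemAsymptotics}, their number is at least a positive constant times $\rho^{-n}n^{-3}$. Summing over $h$, we obtain an event whose probability is at least a positive constant times $n^{-1/2}$. On this event, Theorem~\ref{ThmSize} gives $|O(\mu_n)|\leq M+2n/3$, so $D_n\geq n/3-1$. Since $D_n$ is always nonnegative, we conclude that $c>0$.
\end{proof}

\begin{example}
For the Tamari lattices, Example~\ref{ExSmall} gives
\[\omega_d=\frac{2}{4^{d+2}(d+2)}\binom{2d+4}d\sim\frac2{\sqrt\pi}\,d^{-3/2}.\]
The average size of a forward orbit in $\Tam_n(1)$ is therefore $n-4\sqrt{n/\pi}+O(1)$.
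\end{example}

\section{Future Directions}\label{SecFuture}

Theorems~\ref{ThmLongest} and~\ref{ThmRec} describe and count the longest orbits for every $\nu$, but the determinantal formula in Theorem~\ref{ThmDet} can fail without its hypothesis. For $\nu=\E^2\N\E^3\N\N\E\N$, the index $0$ is critical and $|A(c^0)|=21$, whereas $L(\lambda^0)=L(1,2,4)=19$.

\begin{problem}
Find a determinantal formula for the number of longest orbits that holds for all $\nu$.
\end{problem}

The proof of Theorem~\ref{ThmLimit} uses periodicity to obtain a finite system of equations. It does not cover paths that follow a line of irrational slope.

\begin{problem}
Let $\nu_n$ be the initial segment of height $n$ of the lowest lattice path weakly above a line of positive irrational slope through the origin, and let $\mu_n\in\Tam(\nu_n)$ be uniformly random. Is $\Theta(\nu_n)-|O(\mu_n)|$ bounded in probability?
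\end{problem}

\end{document}
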